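\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pf}{\noindent\textit{Proof.\ \ }}
\newcommand{\eopf}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}

\title{Maximum genus for alternating dimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the largest genus of an alternating dimap with a given underlying Eulerian digraph. We show that it is given by a min-max formula, in terms of vertex partitions and decompositions into directed cycles, and that an embedding attaining it can be found in polynomial time. These are the directed counterparts of the theorems of Nebesk\'y and of Furst, Gross and McGeoch on the maximum genus of a graph. They settle the problem, going back to Bonnington, Conder, Morton and McKenna, of which digraphs are upper-embeddable. The proofs are inductions using operations akin to Farr's reductions for alternating dimaps, together with linear matroid parity. We deduce that every 6-edge-connected Eulerian digraph is upper-embeddable, and show that 4-edge-connectivity does not suffice.
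\end{abstract}

\section{Introduction}

The \textit{maximum genus} of a connected graph is the largest genus of an orientable surface in which it has a 2-cell embedding. It is among the best understood parameters of topological graph theory. Xuong \cite{xuong} expressed it using spanning trees, Nebesk\'y \cite{nebesky} gave a dual formula using sets of edges, and Furst, Gross and McGeoch \cite{fgm} showed how to compute it in polynomial time.

In this paper we do the same for digraphs. An \textit{embedding} of a digraph will mean an orientable 2-cell embedding in which incoming and outgoing edges alternate around every vertex, so that each face is bounded by a directed closed trail. The resulting object is an \textit{alternating dimap}. Only Eulerian digraphs have such embeddings. Each edge lies on one clockwise face and one anticlockwise face, so there are always at least two faces. A connected digraph is \textit{upper-embeddable} if it has an embedding with at most three.

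Maximising the genus is the same as minimising the number of faces. We prove that the least number of faces in an embedding of an Eulerian digraph $D$ is
\[
\max_{\cP,\,\cC}\Big(\,2|\cP|+\odd(\cP)-2\sum_{C\in\cC}(|C|-1)\Big).
\]
Here $\cP$ is a partition of the vertices, $\odd(\cP)$ counts the parts containing an odd number of vertices of even indegree, and $\cC$ is a decomposition into directed cycles of the loopless digraph obtained by shrinking each part to a vertex.

Our inductive steps resemble operations in Farr's theory of minors for alternating dimaps \cite{farr}. In that theory deletion and contraction are replaced by three reductions. One contracts an edge, and the other two lift it together with its left or its right successor. We show in \S\ref{sec:reductions} that the circulations which survive both liftings of an edge control the effect on the genus of exchanging its two successors. This gives an induction that identifies the maximum genus with a matroid parity number, and it gives the algorithm. In \S\ref{sec:covers} we use Lov\'asz's theorem on matroid parity to obtain a linear obstruction to large genus. In \S\ref{sec:formula} we turn that obstruction into the combinatorial one above, again by contracting and lifting. Upper-embeddability is treated in \S\ref{sec:upper}.

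\subsection{History and related work}

Alternating dimaps in the plane go back to Tutte \cite{tutte}. Bonnington, Conder, Morton and McKenna \cite{bcmm} began the study of the range of genera of a digraph. They proved that regular tournaments are upper-embeddable, and raised the question of which digraphs are. Farr \cite{farr} characterised the alternating dimaps of bounded genus by excluded minors. That result concerns a fixed embedding, whereas here the embedding varies.

The closest work is by Ellingham and Ellis-Monaghan \cite{eem1,eem2}. Following Edmonds \cite{edmonds}, they study \textit{bi-Eulerian} embeddings, which have two faces, each an Euler tour. They show that a connected Eulerian digraph has one if all its indegrees are odd. They also treat some digraphs with vertices of even indegree, and sufficiently dense digraphs. Their results allow some of the faces to be prescribed, which ours do not. Maximum genus with prescribed faces is also the subject of \cite{abs}.

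If every indegree is 2, a bi-Eulerian embedding is the same thing as a pair of Euler tours with no transition in common. Andersen, Bouchet and Jackson \cite{abj} studied the existence of such pairs, and characterised it for plane alternating dimaps. For all digraphs of indegree 2 the problem is an instance of linear delta-matroid parity, for which Geelen, Iwata and Murota \cite{gim} gave a polynomial algorithm and an algebraic min-max theorem. As far as we know, neither a polynomial algorithm nor a characterisation was available for arbitrary degrees, and the combinatorial formula above is new even for indegree 2.

The use of matroid parity for maximum genus is due to Furst, Gross and McGeoch \cite{fgm}. Lemma \ref{lem:rank} is the classical fact that the intersection form of a surface has rank twice the genus; see Mohar \cite{mohar} for a combinatorial version. Our use of isotropic subspaces is in the spirit of Bouchet's isotropic systems \cite{bouchet}, though we work over $\R$.

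\subsection{Definitions and notation}

Digraphs are finite and may have loops and multiple edges. A digraph $D=(V,E)$ is \textit{Eulerian} if at each vertex the indegree and outdegree are equal and positive. It need not be connected. Connectivity and edge-connectivity refer to the underlying graph. We write $n$, $m$ and $k$ for the numbers of vertices, edges and components.

An embedding $G$ of $D$ is specified by a \textit{rotation} at each vertex, that is, a cyclic order of its half-edges which alternates between incoming and outgoing ones. Different components lie in different surfaces. For $X\subseteq V$ put
\[
h(X)=\sum_{v\in X}(\mathrm{indeg}(v)-1),
\]
so $h(V)=m-n$. By Euler's formula, the number of faces $f(G)$ and the genus $\gamma(G)$ satisfy
\begin{equation}\label{eq:euler}
f(G)=2k+h(V)-2\gamma(G).
\end{equation}
Let $\gamma_M(D)$ be the largest genus, and $\varphi(D)$ the least number of faces, of an embedding of $D$.

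Let $\cP$ be a partition of $V$ into nonempty \textit{parts}. Then $\odd(\cP)$ is the number of parts $P$ with $h(P)$ odd. An edge is \textit{crossing} if its ends lie in different parts. The digraph $D/\cP$ has the parts as its vertices and the crossing edges as its edges. Its edges can be partitioned into directed cycles. For such a \textit{cycle decomposition} $\cC$, put $\|\cC\|=\sum_{C\in\cC}(|C|-1)$. Define
\[
\Phi(D)=\max_{\cP,\,\cC}\big(2|\cP|+\odd(\cP)-2\|\cC\|\big).
\]
The partition with one part shows that $\Phi(D)\ge2$, and that $\Phi(D)\ge3$ if $h(V)$ is odd.

To \textit{lift} an edge $a$ entering $v$ and an edge $c$ leaving $v$ is to replace them by one edge from the tail of $a$ to the head of $c$. In an alternating dimap, the $\omega$-reduction and $\omega^2$-reduction of \cite{farr} lift an edge with its neighbour on one side or the other in the rotation at its head. The 1-reduction of a non-loop contracts it.

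A vector $x\in\R^E$ is \textit{conserved} at $v$ if its sums over the incoming and the outgoing half-edges at $v$ agree. The space $Z=Z(D)$ of \textit{circulations}, which are conserved everywhere, has dimension $h(V)+k$. It contains the all-ones vector $\one$. We write $\one_S$ for the indicator vector of a set $S$.

For a vertex $v$, take the space of conserved real functions on its half-edges, and let $N_v$ be its quotient by the constant functions. The dual of $N_v$ is spanned by the \textit{differences} $x_a-x_b$, where $a$ and $b$ are half-edges at $v$. The quadratic form
\[
q_v(x)=\sum_{a\text{ into }v}x_a^2-\sum_{c\text{ out of }v}x_c^2
\]
induces a nondegenerate form on $N_v$. For $P\subseteq V$ put $N_P=\bigoplus_{v\in P}N_v$ and $q_P=\sum_{v\in P}q_v$, and let $\pi_P\colon Z\to N_P$ be the natural map. Then $\dim N_P=2h(P)$. As a form on $\R^E$, $q_P$ is the sum of $x_e^2$ over the edges entering $P$ minus the sum over those leaving $P$. In particular $q_V=0$.

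We use the same symbol for a quadratic form and its bilinear form. A subspace is \textit{isotropic} if the form vanishes identically on it. If a quadratic space has dimension $r$ and its radical has dimension $\rho$, then its isotropic subspaces have dimension at most $(r+\rho)/2$. In a nondegenerate space, an isotropic subspace $\Lambda$ of half the dimension is \textit{Lagrangian}, and satisfies $\Lambda^\perp=\Lambda$. In signature $(d,d)$, every isotropic subspace lies in a Lagrangian one.

Skew forms on a space $Y$ are regarded as elements of $\bigwedge^2Y^*$, with $(\lambda\wedge\mu)(x,x')=\lambda(x)\mu(x')-\mu(x)\lambda(x')$. A skew form $\Omega$ has rank at least $2j$ if and only if its exterior power $\Omega^j$ is nonzero.

\section{Reductions and genus}
\label{sec:reductions}

Our first induction passes from $Z$ to its subspaces, so we need a little extra generality.

\medskip\noindent\textbf{Definition}

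A \textit{star} on a finite-dimensional real vector space $Y$ is a set of $d\ge1$ incoming and $d$ outgoing half-edges, with a functional $x_a\in Y^*$ for each half-edge $a$, such that the incoming and the outgoing functionals have the same sum. Given a finite family of stars on $Y$, a \textit{matching} of size $j$ is a list of $j$ pairs of functionals in which each pair consists of two differences $x_a-x_b$, $x_c-x_e$ from a single star, and all $2j$ functionals are linearly independent. A star may supply several pairs.

\medskip

The vertices of $D$ give a family of stars on $Z$. Let $\nu(D)$ be the largest size of a matching in this family.

Let $(a_1,\ldots,a_{2d})$ be a rotation of a star. Put $y_i=x_{a_i}$ if $a_i$ is incoming and $y_i=-x_{a_i}$ otherwise, so that $\sum_iy_i=0$. The \textit{form} of the rotation is
\[
\Omega=\tfrac12\sum_{i<j}y_i\wedge y_j .
\]
Given $x\in Y$, choose any number $p_0$ and put $p_i=p_{i-1}+y_i(x)$, so $p_{2d}=p_0$. Think of $p_i$ as a potential in the corner following $a_i$. Collecting terms gives
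\begin{equation}\label{eq:potential}
\Omega(x,x')=\sum_{i=1}^{2d}\frac{p_{i-1}+p_i}{2}\,y_i(x') .
\end{equation}
Hence $\Omega$ does not depend on where the rotation starts. If all the $x_{a_i}$ agree at $x$, then the averages in (\ref{eq:potential}) are all equal and the sum is zero. Applying this to the space of all conserved functions on the half-edges, we see that $\Omega$ is a linear combination of exterior products of two differences. In particular, the form of a rotation at a vertex $v$ is pulled back from a skew form on $N_v$.

For an embedding $G$ of $D$, let $\Omega_G$ be the sum over all vertices of the forms of the anticlockwise rotations.

\begin{lemma}\label{lem:rank}
The form $\Omega_G$ on $Z$ has rank $2\gamma(G)$.
\end{lemma}

\pf
Fix $x\in Z$ and assign potentials to the corners as above, with one free constant at each vertex. At both ends of an edge $e$, the potential on the right of $e$ exceeds that on the left by $x_e$. Let $s_e$ be the average of the two potentials at the head of $e$, minus the average at the tail. By (\ref{eq:potential}), $\Omega_G(x,x')=\sum_es_ex'_e$.

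So $x$ is in the radical if and only if $s$ is orthogonal to $Z$. This holds if and only if $s$ is the coboundary of a function on $V$, that is, if and only if the constants can be chosen to make $s=0$. But $s=0$ says exactly that the potential is constant on each face.

The radical therefore consists of the vectors $x_e=p(\text{right face of }e)-p(\text{left face of }e)$, where $p$ is any function on the faces. It has dimension $f(G)-k$. The rank is $h(V)+2k-f(G)$, which is $2\gamma(G)$ by (\ref{eq:euler}).
\eopf

For half-edges $a,b,c$ of a star, write
\[
T(a,b,c)=(x_a-x_c)\wedge(x_b-x_c)=x_a\wedge x_b+x_b\wedge x_c+x_c\wedge x_a .
\]

Suppose $a,c,b$ are consecutive in a rotation. If $c$ is incoming, then $a$ and $b$ are its two successors, and the equations $x_a=x_c=x_b$ say that $x$ remains a circulation under both the $\omega$-reduction and the $\omega^2$-reduction of $c$. One of these reductions removes $c$ and $b$ from the rotation. The next lemma compares this reduction with the exchange of $a$ and $b$. It also covers the case where $c$ is outgoing.

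\begin{lemma}\label{lem:exchange}
Let $a,c,b$ be distinct consecutive half-edges in a rotation with form $\Omega$. Let $\Omega'$ be the form of the rotation obtained by exchanging $a$ and $b$, and let $Y_0$ be the subspace of $Y$ on which $x_a=x_b=x_c$. Then:
\begin{itemize}
\item[(a)] $\Omega-\Omega'=T(a,b,c)$;
\item[(b)] removing $c$ and $b$ gives a rotation of a star on $Y_0$, whose form is the restriction of both $\Omega$ and $\Omega'$.
\end{itemize}
\end{lemma}

\pf
Only the terms involving two of $a,b,c$ change under the exchange. Since $a$ and $b$ have the same direction and $c$ has the other,
\[
\Omega-\Omega'=-x_a\wedge x_c+x_a\wedge x_b-x_c\wedge x_b=T(a,b,c).
\]
On $Y_0$ each of these three terms vanishes. Also, the signed functionals of $c$ and $b$ cancel there. This gives (b).
\eopf

\begin{lemma}\label{lem:realise}
If a family of stars on $Y$ has a matching of size $j$, then rotations can be chosen so that the sum of their forms has rank at least $2j$.
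\end{lemma}

\pf
We use induction on $j$. There is nothing to prove for $j=0$.

Let $\ell_1,\ldots,\ell_j$ be the exterior products of the pairs, so $\ell_1\wedge\cdots\wedge\ell_j\ne0$. A product of two differences is a sum of two forms $\pm T(\cdot,\cdot,\cdot)$. If $a,b,e$ all have the same direction and $c$ has the other, then
\[
T(a,b,e)=T(a,b,c)+T(b,e,c)+T(e,a,c).
\]
Since $T$ is alternating in its arguments, $\ell_1$ is a sum of at most six forms $\pm T(a,b,c)$ in which $a$ and $b$ have one direction and $c$ has the other. For at least one of these, say $\ell=T(a,b,c)$, we have $\ell\wedge\ell_2\wedge\cdots\wedge\ell_j\ne0$. In particular $a\ne b$.

Let $Y_0$ be as in Lemma \ref{lem:exchange}. It is the common kernel of the two factors of $\ell$. So an element $\xi$ of the exterior algebra of $Y^*$ satisfies $\ell\wedge\xi\ne0$ if and only if its restriction to $Y_0$ is nonzero.

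Restrict all the stars to $Y_0$, and remove $c$ and $b$ from their star. The remaining $j-1$ pairs form a matching for the new family, once $x_b$ and $x_c$ are rewritten as $x_a$. By the inductive hypothesis there are rotations whose total form $\Omega_0$ satisfies $\Omega_0^{\,j-1}\ne0$.

In the rotation containing $a$, replace $a$ either by $a,c,b$ or by $b,c,a$. Let $\Omega$ and $\Omega'$ be the two resulting total forms on $Y$. By Lemma \ref{lem:exchange}, $\Omega=\Omega'+\ell$, and $\Omega'$ restricts to $\Omega_0$. As $\ell\wedge\ell=0$,
\[
\Omega^j-(\Omega')^j=j\,\ell\wedge(\Omega')^{j-1}\ne0 .
\]
So one of $\Omega$, $\Omega'$ has rank at least $2j$.
\eopf

\begin{thm}\label{thm:parity}
For every Eulerian digraph $D$, we have $\gamma_M(D)=\nu(D)$. An embedding of this genus can be found in polynomial time.
\end{thm}

\pf
Lemmas \ref{lem:rank} and \ref{lem:realise} give $\gamma_M(D)\ge\nu(D)$.

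Conversely, if $G$ has genus $g$ then $\Omega_G^{\,g}\ne0$. Write $\Omega_G$ as a linear combination of products of two differences at a common vertex, and expand the power. Any nonzero term gives a matching of size $g$.

There are $O(m^4)$ pairs of differences. With respect to a basis of fundamental cycles, they are integer vectors with entries of absolute value at most 2. Finding a largest matching is thus an instance of linear matroid parity over the rationals, which can be solved in polynomial time \cite{lovasz-alg,gs}. The proof of Lemma \ref{lem:realise} converts the matching into an embedding. It has at most $m$ levels, each needing a bounded number of rank computations on a subspace of $\R^E$ defined by equations with small integer coefficients.
\eopf

\section{Covers}
\label{sec:covers}

We now describe the linear obstructions to large genus.

\medskip\noindent\textbf{Definition}

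A \textit{cover} of $D$ is a pair $(U,\cP)$, where $U$ is a subspace of $Z$, $\cP$ is a partition of $V$, and $q_P$ vanishes on $U$ for every $P\in\cP$. Its \textit{value} is
\[
\val(U,\cP)=2\dim U-2(m-n)+\odd(\cP).
\]

Since $\dim Z=h(V)+k$ and $h(V)=\sum_Ph(P)$, this may also be written
\begin{equation}\label{eq:value}
\val(U,\cP)=2k+h(V)-2\Big(\codim U+\sum_{P\in\cP}\lfloor h(P)/2\rfloor\Big).
\end{equation}

\begin{lemma}\label{lem:easy}
Every cover of $D$ has value at most $\varphi(D)$, and some cover has value at least $\Phi(D)$. Hence $\Phi(D)\le\varphi(D)$.
\end{lemma}

\pf
Let $(U,\cP)$ be a cover and $G$ an embedding. Restricting $\Omega_G$ to $U$ lowers its rank by at most $2\codim U$. The restriction is a sum of skew forms, one for each part $P$, pulled back from $\pi_P(U)$. This subspace of $N_P$ is isotropic, so its dimension is at most $h(P)$. A skew form has even rank. By Lemma \ref{lem:rank}, then,
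\[
\gamma(G)\le\codim U+\sum_P\lfloor h(P)/2\rfloor .
\]
Now (\ref{eq:euler}) and (\ref{eq:value}) give $f(G)\ge\val(U,\cP)$.

Next let $\cC$ be a cycle decomposition of $D/\cP$. The vectors in $\R^E$ that are constant along each cycle of $\cC$ form a space of dimension $m-\|\cC\|$. Each $q_P$ vanishes on this space, and so does the sum of the conservation equations over each part. The circulations in it therefore form a subspace $U$ with
\[
\dim U\ge m-\|\cC\|-(n-|\cP|).
\]
So $(U,\cP)$ is a cover of value at least $2|\cP|+\odd(\cP)-2\|\cC\|$.
\eopf

We use the following theorem of Lov\'asz \cite{lovasz}. A \textit{line} is a 2-dimensional subspace.

\begin{thm}[Lov\'asz]\label{thm:lovasz}
Given a finite set of lines in a vector space, the largest number of them whose sum is direct is the minimum of
\[
\dim K+\sum_i\lfloor \tfrac12\dim F_i\rfloor .
\]
The minimum is over all subspaces $K$ and all partitions of the lines into classes, and $F_i$ is the image modulo $K$ of the span of the $i$-th class.
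\eopf
\end{thm}

\begin{lemma}\label{lem:cover}
Every connected Eulerian digraph $D$ has a cover of value $\varphi(D)$.
\end{lemma}

\pf
Put $L=Z/\langle\one\rangle$. Since $D$ is connected, $\pi_V$ embeds $L$ in $N_V$. Its image is isotropic and has dimension $h(V)$, so we regard $L$ as a Lagrangian subspace of $N_V$. Differences are functionals on $L$.

\medskip
Claim: there are a subspace $U_0\subseteq L$ and a partition $\cP_0$ of $V$ such that
\begin{equation}\label{eq:lovasz}
\nu(D)\ge\codim U_0+\sum_{P\in\cP_0}\lfloor r_P/2\rfloor,
\qquad\text{where } r_P=\dim\pi_P(U_0).
\end{equation}

Proof: Apply Theorem \ref{thm:lovasz} to the lines in $L^*$ spanned by two differences at a common vertex. Take a minimiser with as few classes as possible. If $F_i\cap F_j\ne0$ for some $i\ne j$, then merging these two classes does not increase the sum. So the $F_i$ meet pairwise in $0$.

Suppose two differences at $v$ are independent modulo $K$, and let their line be in class $i$. Any difference at $v$ that is nonzero modulo $K$ is independent, modulo $K$, of one of these two. It spans a line with that one, and this line must again be in class $i$. So all the differences at $v$ have images in $F_i$. Assign $v$ to $i$.

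Let the vertices assigned to the same $i$ form a part, and let each unassigned vertex be a part by itself. Let $U_0$ be the annihilator of $K$. Then $r_P\le\dim F_i$ for parts of the first kind, and $r_P\le1$ for the others. The Claim follows.

\medskip
Let $\rho_P$ be the dimension of the radical of $q_P$ on $\pi_P(U_0)$. This radical is isotropic in $N_P$, so $\rho_P\le h(P)$. Call $P$ \textit{good} if equality holds, in which case $\pi_P(U_0)$ is Lagrangian and $r_P=h(P)$. Call the other parts \textit{bad}.

Let $M$ be the union of the bad parts. Let $\cP$ consist of the good parts together with $M$, if $M$ is nonempty. Put
\[
\Lambda=\bigoplus_{P\text{ good}}\pi_P(U_0)\subseteq N_V,\qquad U=L\cap\Lambda^\perp .
\]
For each good part $P$ we have $\pi_P(U)\subseteq\pi_P(U_0)$, so $q_P$ vanishes on $U$. So does $q_M$, because $q_V$ does.

Since $U=(L+\Lambda)^\perp$ and $\dim\Lambda=h(V)-h(M)$, we have
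\[
\dim U=h(M)+\dim(L\cap\Lambda).
\]
The kernel of $\pi_M$ on $U_0$ lies in $L\cap\Lambda$. Its image is an isotropic subspace of $\bigoplus_{P\text{ bad}}\pi_P(U_0)$, so it has dimension at most $\sum_{P\text{ bad}}(r_P+\rho_P)/2$. Therefore
\begin{align*}
\codim U+\tfrac12h(M)
&\le\codim U_0+\sum_{P\text{ bad}}\tfrac12\big(r_P+\rho_P-h(P)\big)\\
&\le\codim U_0+\sum_{P\text{ bad}}\lfloor r_P/2\rfloor ,
\end{align*}
using $\rho_P\le h(P)-1$ for bad $P$. With (\ref{eq:lovasz}) and Theorem \ref{thm:parity}, this gives
\[
\codim U+\sum_{P\in\cP}\lfloor h(P)/2\rfloor\le\gamma_M(D).
\]
The preimage of $U$ in $Z$ has the same codimension, and with $\cP$ it forms a cover. By (\ref{eq:euler}) and (\ref{eq:value}) its value is at least $\varphi(D)$. Equality holds by Lemma \ref{lem:easy}.
\eopf

\section{The min-max formula}
\label{sec:formula}

A cover need not come from a cycle decomposition. We show that one of maximum value can always be simplified, unless its value is no larger than that given by the trivial partition.

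The \textit{size} of a digraph is its number of vertices plus its number of non-loop edges.

\medskip\noindent\textbf{Definition}

A cover $(U,\cP)$ is \textit{reducible} if at least one of the following holds.
\begin{itemize}
\item[(R1)] Some non-loop edge has both ends in the same part.
\item[(R2)] There are non-loop edges $a$ entering and $c$ leaving some vertex $v$, such that $x_a=x_c$ for all $x\in U$.
\item[(R3)] There are two vertices $u,v$ in the same part, and a vector $y\in\R^E\setminus Z$ conserved at all other vertices, such that every $q_P$ vanishes on $U+\langle y\rangle$.
\end{itemize}

\begin{lemma}\label{lem:reducible}
Let $(U,\cP)$ be a reducible cover of $D$. Then there are an Eulerian digraph $D'$ of smaller size, a cover $(U',\cP')$ of $D'$, and $\varepsilon\in\{0,2\}$, such that
\[
\val(U',\cP')=\val(U,\cP)+\varepsilon
\qquad\text{and}\qquad
\Phi(D')\le\Phi(D)+\varepsilon .
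\]
\end{lemma}

\pf
In each case $\cP'$ is the partition induced by $\cP$.

In case (R1), contract the edge. This identifies $Z(D)$ with $Z(D')$, and changes neither $m-n$ nor any $q_P$ or $h(P)$. Every partition of $V(D')$ gives a partition of $V(D)$ with the same crossing edges and the same number of odd parts. So we may take $\varepsilon=0$.

In case (R2), lift $a$ and $c$ to a single edge $e$, and add a loop at $v$. No indegree changes. The vectors of $U$ give circulations of $D'$, and we let $U'$ be spanned by these and the indicator of the new loop. This is a cover, with value larger by 2.

Now take any partition of $V$ and any cycle decomposition $\cC'$ of the corresponding quotient of $D'$. If $e$ is crossing, replace it in its cycle by whichever of $a,c$ are crossing, and decompose the resulting closed trail into cycles. If $e$ is not crossing, then either neither of $a,c$ is crossing, or they form a cycle of length two, which we add. We obtain a cycle decomposition $\cC$ for $D$ with $\|\cC\|\le\|\cC'\|+1$. So we may take $\varepsilon=2$.

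In case (R3), identify $u$ with $v$ and add a loop at the new vertex. Both $m-n$ and the value of $h$ on the part concerned increase by 2. The vector $y$ becomes a circulation. Let $U'$ be spanned by $U$, $y$ and the indicator of the new loop, so $\dim U'=\dim U+2$ and the value is unchanged. Partitions of $V(D')$ give partitions of $V(D)$ as in case (R1), so we may take $\varepsilon=0$.
\eopf

A cover is \textit{extremal} if it has value $\varphi(D)$ and, subject to this, has as many parts as possible.

\begin{lemma}\label{lem:irreducible}
Let $D$ be connected, with at least two vertices. If $D$ has an extremal cover that is not reducible, then $\varphi(D)\le2$.
\end{lemma}

\pf
Let $(U,\cP)$ be such a cover. Loops contribute to no $q_P$ and to no conservation equation. By Lemma \ref{lem:easy}, $U$ cannot be enlarged, so it contains the indicator of every loop. From now on we disregard loops and their coordinates. Let $m_0$ be the number of remaining edges, and $d_v$ the number of them entering $v$. Then
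\begin{equation}\label{eq:noloops}
\varphi(D)\le2\dim U-2(m_0-n)+|\cP| .
\end{equation}
Since (R1) fails, every edge is crossing. Since $D$ is connected and (R2) fails, $d_v\ge2$ for every $v$. Let $H$ be the underlying graph of $D/\cP$. It is connected and has at least two vertices.

Write $A(v)$ and $A(P)$ for the sets of edges incident with a vertex $v$ and with a part $P$. The form $q_P$ on $\R^{A(P)}$ is diagonal, with equally many coefficients $1$ and $-1$. For $v\in P$, the equation $q_P(\one_{A(v)},x)=0$ says that $x$ is conserved at $v$. So the vectors $\one_{A(v)}$, for $v\in P$, together with the restrictions of the vectors of $U$, span an isotropic subspace. Extend it to a Lagrangian subspace $\Lambda_P$ of $\R^{A(P)}$.

Say that $x$ \textit{satisfies} $P$ if its restriction to $A(P)$ lies in $\Lambda_P$. Such a vector is conserved at each vertex of $P$. As $U$ cannot be enlarged, it is exactly the set of vectors satisfying every part. In particular $\one\in U$.

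For a set $X$ of parts, let $E(X)$ be the set of edges of $H$ with both ends in $X$. Let $U(X)$ consist of the vectors of $U$ supported on $E(X)$. Put
\[
\Delta(X)=|E(X)|-2\dim U(X),
\qquad
w(P)=1-\sum_{v\in P}(d_v-2),
\]
and $w(X)=\sum_{P\in X}w(P)$. Note that $\Delta(\{P\})=0$. Also $w(P)\le1$, with equality only if $d_v=2$ throughout $P$. Inequality (\ref{eq:noloops}) becomes
\begin{equation}\label{eq:target}
\varphi(D)\le w(\cP)-\Delta(\cP).
\end{equation}

\medskip
Claim 1: If $w(P)=1$ and $S$ is a nonempty proper subset of $A(P)$, then $\dim(\Lambda_P\cap\R^S)<|S|/2$.

\smallskip
Proof: Otherwise $\Lambda_P\cap\R^S$ is Lagrangian in $\R^S$. The projection of $\Lambda_P$ to $\R^S$ is orthogonal to this subspace, and so lies in it. Hence $\Lambda_P$ is closed under multiplication by $\one_S$.

So for each $v\in P$ the vector $\one_{A(v)\cap S}$ lies in $\Lambda_P$. Being isotropic, it has as many incoming as outgoing edges. If it has one of each, then its orthogonality to $\Lambda_P$ gives (R2). Since $|A(v)|=4$, it follows that $A(v)\cap S$ is empty or all of $A(v)$.

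Thus $S=A(P')$ for some nonempty proper subset $P'$ of $P$, and $q_{P'}$ vanishes on $\Lambda_P$. Splitting $P$ into $P'$ and $P\setminus P'$ gives a cover with more parts and no smaller value. This contradicts extremality, and proves Claim 1.

\medskip
Claim 2: If $X$ and $X'$ are disjoint sets of parts, then
\[
\Delta(X\cup X')\ge\Delta(X)+\Delta(X').
\]
If a part $P\notin X$ has a neighbour in $X$ and a neighbour outside $X$, then $\Delta(X\cup\{P\})\ge\Delta(X)+w(P)$.

\smallskip
Proof: Let $S$ be the set of edges between $X$ and $X'$. The restriction map $U(X\cup X')\to\R^S$ has kernel $U(X)\oplus U(X')$. Its image is isotropic for $\sum_{P\in X}q_P$, which is nondegenerate on $\R^S$. So the image has dimension at most $|S|/2$, which gives the first statement.

When $X'=\{P\}$, the image lies in $\Lambda_P\cap\R^S$. If $w(P)=1$, the second statement now follows from Claim 1. If $w(P)\le0$, it follows from the first statement. Claim 2 is proved.

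\medskip
The next claim deals with the cutvertices of $H$.

\medskip
Claim 3: Let $R$ be a part, and let $B_1,\ldots,B_t$, where $t\ge1$, be some but not all of the components of $H-R$. Put $X=\{R\}\cup B_1\cup\cdots\cup B_t$. Then
\[
\Delta(X)\ge w(R)+\sum_{i=1}^t(\Delta(B_i)+1).
\]

Proof: Let $A_i$ be the set of edges between $R$ and $B_i$, and let $A_0$ be the nonempty set of the other edges of $A(R)$. For $i\ge1$, let $Y_i$ be the space of vectors supported on $E(B_i)\cup A_i$ that satisfy every part in $B_i$. Multiplying a vector of $U$ by the indicator of $E(B_i)\cup A_i$ gives a vector of $Y_i$.

The space $Y_i$ is defined by the equations $q_P(\lambda_P,x)=0$, for $P\in B_i$ and $\lambda_P\in\Lambda_P$. We have $\sum_{P\in B_i}\dim\Lambda_P=|E(B_i)|+|A_i|/2$. A family $(\lambda_P)$ gives the zero equation exactly when its members agree on shared edges and vanish on $A_i$, that is, when it comes from a vector of $U(B_i)$. Hence
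\begin{equation}\label{eq:dimY}
\dim Y_i=|A_i|/2+\dim U(B_i).
\end{equation}
Let $\Lambda_i$ be the image of $Y_i$ under restriction to $A_i$. The kernel of this restriction is $U(B_i)$, so $\dim\Lambda_i=|A_i|/2$. On $Y_i$ we have $q_R=-\sum_{P\in B_i}q_P=0$. So $\Lambda_i$ is Lagrangian in $\R^{A_i}$, with respect to $q_R$. It contains $\one_{A_i}$.

For $v\in R$, let $\psi_v(x)$ be the inflow minus the outflow of $x$ at $v$, and put $\psi=(\psi_v)_{v\in R}$. Put $W_i=\psi(Y_i)$ and $W=W_1+\cdots+W_t$. The space $U(X)$ lies in the kernel of $\psi$ on $\bigoplus_iY_i$. So (\ref{eq:dimY}) gives
\[
\Delta(X)\ge\sum_i\Delta(B_i)+2\dim W .
\]
It remains to prove that
\begin{equation}\label{eq:weights}
2\dim W+\sum_{v\in R}(d_v-2)\ge t+1 .
\end{equation}

We first make an observation.
\begin{itemize}
\item[$(*)$] Suppose $v\in R$ meets both an edge in $A_i$ and an edge not in $A_i$, where $i\ge1$, and that $\psi_v$ vanishes on $Y_i$. Then $v$ meets at least four edges of each kind.
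\end{itemize}
Indeed, every vector of $U$ is then conserved at $v$ on each of these two sets of edges separately. Since $\one\in U$, each set has as many incoming as outgoing edges. A set with just one of each would give (R2).

As $D$ is connected, some vertex $v_0\in R$ meets both $A_0$ and some $A_i$ with $i\ge1$. Order the vertices of $R$ with $v_0$ first. A \textit{leader} of a subspace of $\R^R$ is a vertex at which some vector of the subspace has its first nonzero coordinate. The number of leaders is the dimension of the subspace, and every leader of $W_i$ is a leader of $W$.

Give each edge at $v\in R$ the weight $\frac12$ if $v$ is a leader of $W$, and the weight $(d_v-2)/(2d_v)$ otherwise. The total weight is the left-hand side of (\ref{eq:weights}), which is an integer. So it is enough to show that $A_0$ has positive weight and that each other $A_i$ has weight at least 1.

If $d_{v_0}\ge3$, then the edges at $v_0$ have positive weight. If $d_{v_0}=2$, then $(*)$ shows that $v_0$ is a leader of $W$. Either way, $A_0$ has positive weight. For $i\ge1$ there are three cases.

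\smallskip
Case 1: $\dim W_i\ge2$. Then $W_i$ has two leaders. Each meets an edge of $A_i$, so $A_i$ has weight at least 1.

\smallskip
Case 2: $\dim W_i=0$. Since $D$ is connected and $A_0\ne\emptyset$, some $v\in R$ meets both an edge in $A_i$ and an edge not in $A_i$. By $(*)$, we have $d_v\ge4$ and $v$ meets at least four edges of $A_i$. Each has weight at least $\frac14$.

\smallskip
Case 3: $\dim W_i=1$. If the leader $u$ of $W_i$ meets two or more edges of $A_i$, we are done. So suppose it meets only one. Choose $y\in Y_i$ with $\psi(y)\ne0$.

For $v\in R$ put $z_v=\one_{A(v)\cap A_i}$, so that $\psi_v=q_R(z_v,\cdot)$ on $Y_i$. Suppose $\psi(y)$ is nonzero at two vertices $v,v'$ other than $u$. Then, for suitable scalars $\alpha$ and $\beta$, the vectors $z_u-\alpha z_v$ and $z_u-\beta z_{v'}$ are orthogonal to $\Lambda_i$. They therefore lie in $\Lambda_i$. But their product under $q_R$ is $q_R(z_u,z_u)=\pm1$, which is impossible.

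The coordinates of $\psi(y)$ sum to $q_R(\one_{A_i},y)=0$. So $\psi(y)$ is nonzero at $u$ and at exactly one other vertex of $R$, and $y$ is conserved at all other vertices of $D$. For every part $P\ne R$, the vector $y$ satisfies $P$, so $q_P$ vanishes on $U+\langle y\rangle$. The same then holds for $q_R$, as the forms sum to zero. This is (R3), a contradiction.

\smallskip
This proves (\ref{eq:weights}), and with it Claim 3.

\medskip
Claim 4: If $P$ is a part and $B$ is a component of $H-P$, then $\Delta(B)\ge w(B)-1$.

\smallskip
Proof: We use induction on $|B|$. Consider the block of $H$ that contains $P$ and meets $B$. Its vertices can be ordered as $P_1,\ldots,P_s,P$ so that every $P_j$ has a later neighbour, and every $P_j$ with $j\ge2$ has an earlier one. This is trivial for $s=1$, and otherwise it is an $st$-numbering of a 2-connected graph \cite{lec}.

Let $X_j$ consist of $P_j$ together with those components of $H-P_j$ that do not contain $P$. The sets $X_1,\ldots,X_s$ partition $B$. We add them one at a time.

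If $X_j\ne\{P_j\}$, then Claim 3 and the inductive hypothesis give $\Delta(X_j)\ge w(X_j)$. So adding $X_j$ increases $\Delta$ by at least $w(X_j)$, by the first part of Claim 2. If $X_j=\{P_j\}$ and $j\ge2$, the same increase is given by the second part of Claim 2. If $X_1=\{P_1\}$, then $\Delta(X_1)=0\ge w(X_1)-1$. Summing proves Claim 4.

\medskip
Finally, choose a part $P$ that is not a cutvertex of $H$, and put $B=\cP\setminus\{P\}$. By Claims 2 and 4,
\[
\Delta(\cP)\ge\Delta(B)\ge w(B)-1\ge w(\cP)-2 .
\]
Now (\ref{eq:target}) gives $\varphi(D)\le2$.
\eopf

\begin{thm}\label{thm:main}
For every Eulerian digraph $D$,
\[
\varphi(D)=\max_{\cP,\,\cC}\big(2|\cP|+\odd(\cP)-2\|\cC\|\big).
\]
Equivalently, if $D$ is connected,
\[
\gamma_M(D)=\min_{\cP,\,\cC}\Big(\|\cC\|-|\cP|+1+\sum_{P\in\cP}\lfloor h(P)/2\rfloor\Big).
\]
Here $\cP$ ranges over the partitions of $V$, and $\cC$ over the cycle decompositions of $D/\cP$.
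\end{thm}

\pf
The two statements are equivalent by (\ref{eq:euler}). In view of Lemma \ref{lem:easy}, we need only show that $\varphi(D)\le\Phi(D)$. We use induction on the size of $D$.

Under disjoint union, $\varphi$ is additive and $\Phi$ is superadditive. So we may suppose that $D$ is connected. By Lemma \ref{lem:cover}, it has an extremal cover $(U,\cP)$.

If $D$ has one vertex, then $\dim U\le m$ gives $\varphi(D)\le2+\odd(\cP)=\Phi(D)$. If it has more vertices and the cover is not reducible, then $\varphi(D)\le2\le\Phi(D)$ by Lemma \ref{lem:irreducible}. If the cover is reducible, take $D'$, $(U',\cP')$ and $\varepsilon$ from Lemma \ref{lem:reducible}. By Lemma \ref{lem:easy} and the inductive hypothesis,
\[
\varphi(D)=\val(U',\cP')-\varepsilon\le\varphi(D')-\varepsilon=\Phi(D')-\varepsilon\le\Phi(D).
\]
\eopf

\section{Upper-embeddability}
\label{sec:upper}

Theorems \ref{thm:parity} and \ref{thm:main} answer the question from \cite{bcmm}.

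\begin{cor}\label{cor:upper}
A connected Eulerian digraph $D$ is upper-embeddable if and only if
\[
2|\cP|+\odd(\cP)\le2\|\cC\|+3
\]
for every partition $\cP$ of its vertices and every cycle decomposition $\cC$ of $D/\cP$. It has a bi-Eulerian embedding if and only if the same holds with 2 in place of 3. Both properties can be tested in polynomial time.
\eopf
\end{cor}

When every indegree is 2, we have $h(P)=|P|$. The second statement then characterises the digraphs of this kind that have two Euler tours with no common transition, which is the problem considered in \cite{abj}.

When every indegree is odd, $\odd(\cP)=0$. Also $\|\cC\|\ge|\cP|-1$, since $D/\cP$ is connected. So we recover the existence of the bi-Eulerian embeddings found in \cite{eem1}.

The formula also shows that a fixed amount of connectivity is enough, whatever the degrees.

\begin{cor}\label{cor:six}
Every 6-edge-connected Eulerian digraph is upper-embeddable. It has a bi-Eulerian embedding if and only if it has an even number of vertices of even indegree.
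\end{cor}

\pf
If $|\cP|\ge2$, then $D/\cP$ has at least $3|\cP|$ edges. Its cycles have length at least two, so $2\|\cC\|\ge3|\cP|$. Hence $2|\cP|+\odd(\cP)-2\|\cC\|\le0$. The maximum in Theorem \ref{thm:main} is therefore attained by the partition with one part.
\eopf

Edge cuts of Eulerian digraphs have even size, so the next weaker hypothesis would be 4-edge-connectivity. This does not even bound the number of faces. Take a 3-connected cubic plane graph on $2s$ vertices, and direct its medial graph so as to form an alternating dimap. The resulting digraph is 4-edge-connected, has $3s$ vertices of indegree 2, and decomposes into $2s$ directed triangles. Partitioning its vertices into singletons shows that each of its embeddings has at least $9s-8s=s$ faces.

The obstruction in these examples depends on the orientation. For an undirected Eulerian graph, the orientation is ours to choose. Corollary \ref{cor:six} shows that any Eulerian orientation will do when the graph is 6-edge-connected. The remaining case bears on the orientable bi-Eulerian embeddings of graphs studied in \cite{eem1}, and our results do not decide it.

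\medskip\noindent\textbf{Problem}

Does every 4-edge-connected Eulerian graph have an upper-embeddable Eulerian orientation?

\end{document}
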